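\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PL}{\mathcal{P}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\err}{\mathrm{err}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Harmful overfitting of over-parametrized deep neural networks beyond the kernel regime}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract}\\
Over-parametrized neural networks which fit noisy data are known to be inconsistent for discrete designs, and in the regime where training reduces to a kernel method. In this paper inconsistency is proved for every design with a bounded density, in every fixed dimension $d\ge2$, for networks whose weights may move far from their initial values. The networks consist of a wide random first layer followed by any number of tree-structured leaky ReLU subnetworks of any depth, which are trained by gradient flow. Fully connected networks with two hidden layers are a special case. For the logistic loss overfitting is shown to be tempered, whatever the size of the initial weights: the error stays away from the Bayes error and is bounded by a power of it. For least squares the $L_2$ error stays away from zero once the training error is below the noise level, provided that near-duplicates are removed from the sample. Without this removal and with two hidden layers, it decays at most logarithmically.

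\section{Introduction}
\label{se1}

Deep neural networks are usually fitted with far more weights than observations, and training often continues until the data are reproduced almost exactly. We study the resulting estimates in nonparametric regression and pattern recognition. Let $(X,Y)$, $(X_1,Y_1)$, \dots, $(X_n,Y_n)$ be i.i.d.\ with values in $[0,1]^d\times\R$ and $\EXP Y^2<\infty$, and set $m(x)=\EXP\{Y|X=x\}$. A regression estimate $f$ is judged by its $L_2$ error
\[
\int|f(x)-m(x)|^2\,\PROB_X(dx).
\]
If $Y\in\{-1,1\}$, we also consider the probability $\err(f)$ that $\mathrm{sgn}\,f(X)\ne Y$, where $\mathrm{sgn}\,0=1$. Its smallest possible value is the Bayes error $\err^*$.

Interpolation of noisy data does not by itself preclude consistency, see Devroye, Gy\"orfi and Krzy\.zak (1998), Belkin, Rakhlin and Tsybakov (2019) and Bartlett et al.\ (2020). This phenomenon is called benign overfitting. In fixed dimension it requires that the noise is absorbed by spikes which are much narrower than the distance between neighbouring design points. Large networks can represent such spikes. The question is whether training produces them.

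Kohler and Krzy\.zak (2019) showed that gradient descent nearly minimizes the empirical risk over linear combinations of many small deep sigmoidal networks. They also showed that every estimate with this property has an $L_2$ error bounded away from zero for a suitable design concentrated on $n$ points. Spikes are useless for such a design, so their argument does not apply to designs with a density.

For designs with a density, negative results are available in the kernel regime, where the network remains close to its linearization at the starting value. Kernel interpolation in fixed dimension was studied by Rakhlin and Zhai (2019), Buchholz (2022), Beaglehole, Belkin and Pandit (2023) and Li, Zhang and Lin (2024). Haas et al.\ (2023) proved inconsistency for the neural tangent kernels of ReLU networks. They showed that spikes can be built into the kernel through the activation function, and they left open the case of networks which learn their features. Park, Bloebaum and Kasiviswanathan (2025) built spikes into the kernel through the initialization.

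Much less is known outside this regime. On the basis of experiments, Mallinar et al.\ (2022) suggested that trained networks overfit in a tempered way, i.e., that their error is neither optimal nor trivial. Kornowski, Yehudai and Shamir (2023) proved this for one hidden layer, the logistic loss and $d=1$, and examined larger fixed dimensions empirically. Further results concern interpolants which are not defined by a training algorithm: univariate networks of minimal norm (Joshi, Vardi and Srebro (2024)), threshold networks of minimal size or drawn at random (Harel et al.\ (2024)), and functions of nearly minimal Sobolev norm (Karhadkar et al.\ (2026)).

In this paper we analyze the training itself, in every fixed dimension $d\ge2$ and without linearizing the network. We use a wide random first layer, as in the feature learning model of Chen, Vanden-Eijnden and Bruna (2022). It is followed by a linear combination of arbitrarily many deep subnetworks, all of whose weights are trained. We show that gradient flow fits the data and that the overfitting is not benign. In pattern recognition we show that it is tempered. To our knowledge these are the first such results for a trained network outside the kernel regime and a fixed dimension larger than one.

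The proofs have two parts. First we show that gradient flow reaches the data with weights of size at most of order $n^{(d+1)/(2d)}$. This combines the conservation laws of Du, Hu and Lee (2018) with the fact that a leaky ReLU does not block the gradient. For one hidden layer and linearly separable data this fact was exploited by Brutzkus et al.\ (2018), Frei et al.\ (2023) and Karhadkar et al.\ (2024). Then we show that networks of this size cannot distinguish the design points from random points close to them. The Sobolev arguments of the kernel literature are not available here, because the kinks of the activation function destroy the required smoothness. Our substitute is a multiscale bound on the Gaussian complexity of local increments (Lemma \ref{le5}). It rests on the fact that a smooth function can cross zero steeply only on a small set, an idea which we take from the study of $h\mapsto|h|$ on Sobolev spaces by Bourdaud and Meyer (1991).

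We use the following notation. The Euclidean norm and the maximum norm are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $T_\beta z=\max\{-\beta,\min\{z,\beta\}\}$. We set
\[
s=\frac{d+1}{2},\qquad R_n=n^{(d+1)/(2d)},\qquad \delta_i=\min_{j\ne i}\|X_i-X_j\|_\infty ,
\]
and $W$ is the Sobolev space $W^{s,2}((0,1)^d)$, whose elements are continuous on $[0,1]^d$. Throughout, $d\ge2$ is fixed and $X$ has a bounded density. The letter $C$ denotes positive constants which may change from line to line. Unless stated otherwise, they depend only on $d$, on the bound on the density, and on the quantities $L$, $k_0$, $\alpha$, $K$ introduced below.

Section \ref{se2} introduces the estimates, Section \ref{se3} states the results, and Section \ref{se4} contains the proofs.

\section{Over-parametrized neural networks trained by gradient flow}
\label{se2}

Fix a positive definite kernel $K$ on $[0,1]^d$ whose reproducing kernel Hilbert space is $W$, with an equivalent norm. The Laplace kernel is an example. The first hidden layer is a continuous map $\psi:[0,1]^d\to\R^N$, which may depend on $n$. We assume that it is \emph{admissible}, i.e., that
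\begin{equation}
\label{adm}
\sup_{x,z\in[0,1]^d}|\psi(x)^T\psi(z)-K(x,z)|\le n^{-3}.
\end{equation}
The main example is the random layer of logistic squashers
\begin{equation}
\label{first}
\psi(x)=\frac1{\sqrt N}\left(\frac{1}{1+\exp(-a_j^Tx-b_j)}\right)_{j=1,\dots,N},\qquad N\ge n^7 .
\end{equation}
Here the $a_j/n^4$ are uniform on the unit sphere, the $b_j/n^4$ are uniform on $[-2\sqrt d,2\sqrt d]$, and all of them are independent of each other and of the data. By Lemma \ref{le1} this layer is admissible, for a suitable $K$, with probability tending to one. Except in Corollary \ref{co1}, $\psi$ is not trained.

The hidden layers $2,\dots,L$ use the leaky ReLU $\sigma(z)=\max\{z,\alpha z\}$. The numbers $0<\alpha<1$, $L\ge2$ and $k_0\in\N$ are fixed. A neuron $u$ in layer $2$ computes
\[
g_u(x)=\sigma(v_u^T\psi(x)),\qquad v_u\in\R^N .
\]
A neuron $u$ in layer $l\in\{3,\dots,L\}$ has a set $\mathrm{ch}(u)$ of $k_0$ children in layer $l-1$ and computes
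\[
g_u(x)=\sigma\Big(\sum_{u'\in\mathrm{ch}(u)}w_{u'}\cdot g_{u'}(x)\Big).
\]
Every neuron in the layers $2,\dots,L-1$ is the child of exactly one neuron. Layer $L$ has $k_n$ neurons, and the network is
\[
f_\bw(x)=\sum_{u\text{ in layer }L}w_u\cdot g_u(x).
\]
The weights in the last sum are called the outer weights. Thus $f_\bw$ is a sum of $k_n$ tree-structured subnetworks. For $L=2$ it is a fully connected network with two hidden layers. No condition is imposed on $k_n$. We write $\bw_k$ for the vector of all weights of the $k$-th subnetwork, including its outer weight, and measure the size of $\bw=(\bw_1,\dots,\bw_{k_n})$ by
\[
S(\bw)=\sum_{k=1}^{k_n}\|\bw_k\|^L .
\]

Let $\varphi(y,z)$ be the squared loss $|y-z|^2$ or, if $Y\in\{-1,1\}$, the logistic loss $\log(1+e^{-yz})$. For $\delta\ge0$ set
\[
F_n(\bw)=\frac1n\sum_{i\in I}\varphi(Y_i,f_\bw(X_i)),\qquad I=\{i:\delta_i\ge\delta\cdot n^{-1/d}\}.
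\]
For $\delta=0$ this is the usual empirical risk. For $\delta>0$ near-duplicates are discarded, and their expected proportion is at most $C\delta^d$.

A \emph{gradient flow} is a locally absolutely continuous curve $\bw(t)$, $t\ge0$, such that for almost all $t$
\[
\dot\bw=-\frac1n\sum_{i\in I}\rho_i\cdot\bg_i,\qquad \rho_i=\frac{\partial\varphi}{\partial z}(Y_i,f_\bw(X_i)).
\]
Here $\bg_i$ is a convex combination of gradients of $f_\bw(X_i)$ computed by backpropagation, in which each occurrence of $\sigma'(0)$ may be replaced by any number in $[\alpha,1]$. This includes the Clarke subgradient flow. Local solutions exist by Filippov (1988, \S7). They extend to all $t\ge0$, since Lemma \ref{le3} a) gives $\|\bw(t)-\bw(0)\|^2\le t\cdot F_n(\bw(0))$. Our results hold for all solutions.

\section{Main results}
\label{se3}

We begin by showing that the data are fitted as soon as the network does better than the zero function.

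\begin{theorem}
\label{th1}
Consider either loss and any $\delta\ge0$. For $n$ sufficiently large the following holds on an event of probability at least $1-C/n$. Every gradient flow with
\begin{equation}
\label{start}
F_n(\bw(t_0))<F_n(0)\quad\text{for some }t_0\ge0
\end{equation}
satisfies $F_n(\bw(t))\to0$ as $t\to\infty$. Condition (\ref{start}) holds almost surely if $Y_i\ne0$ for some $i\in I$, the outer weights start at zero, and the remaining weights are drawn from a density, independently of the data.
\end{theorem}

The second result says that a fit below the noise level is harmful in regression.

\begin{theorem}
\label{th2}
Consider the squared loss and assume $\tau^2=\EXP|Y-m(X)|^2>0$. Let $\kappa,\epsilon\in(0,1)$ and $c_1>0$. The following statements hold simultaneously for all $k_n$ and all gradient flows with
\begin{equation}
\label{init}
S(\bw(0))\le c_1\cdot R_n\quad\text{and}\quad F_n(\bw(0))\le c_1 .
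\end{equation}
\textbf{a)} Let $L\ge2$. For every sufficiently small $\delta>0$ there is $c_2>0$ such that, for $n$ sufficiently large and with probability at least $1-\epsilon$,
\[
\int|f_{\bw(t)}(x)-m(x)|^2\,\PROB_X(dx)\ge c_2
\]
for all $t$ with $F_n(\bw(t))\le\kappa\tau^2$.

\noindent
\textbf{b)} Let $L=2$ and $\delta=0$. There are $c_3,c_4>0$ such that for every sequence $\epsilon_n\in[0,1]$, for $n$ sufficiently large and with probability at least $1-\epsilon$,
\[
\int|f_{\bw(t)}(x)-m(x)|^2\,\PROB_X(dx)\ge\frac{c_3}{\big(\log(2+\min\{n,1/\epsilon_n\})\big)^{c_4}}
\]
for all $t$ with $\epsilon_n\le F_n(\bw(t))\le\kappa\tau^2$.
\end{theorem}

\noindent
\textbf{Remark 1.} The bounds hold for each fixed distribution, for instance for a uniform design and $m=0$. By b), the estimate is inconsistent if it is stopped at any fixed training error below the noise level, and it has no polynomial rate of convergence however long it is trained. The proof also applies to the truncated error $\min\{1,|f_{\bw(t)}-m|^2\}$.

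\medskip
\noindent
\textbf{Remark 2.} Condition (\ref{init}) allows arbitrarily small starting values. It also allows the mean field scaling $\frac1{k_n}\sum_k\bar w_k\sigma(\bar v_k^T\psi)$ with bounded $\bar w_k$ and $\|\bar v_k\|$, for which $S(\bw(0))$ is bounded. The usual Rademacher bound shows that fitting the noise requires $S(\bw)$ to be at least of order $\sqrt n$. So in these cases the weights move much further than their initial size.

\medskip
If the first layer is wide enough, it may be trained as well.

\begin{corollary}
\label{co1}
Let $t_n>0$, and use the first layer (\ref{first}) with $N\ge n^7(1+t_n)$. Apply the gradient flow to all weights, including the $a_j$ and $b_j$. Then the assertions of Theorem \ref{th2} hold for all $t\le t_n$.
\end{corollary}

\noindent
\textbf{Proof.} As in Lemma \ref{le3} a), the derivative of $F_n$ along the flow is minus the squared speed. Hence the vector of all weights moves by at most $\sqrt{c_1t_n}$, and $\psi(x)$ moves by at most $C\sqrt{c_1t_n/N}\le C\sqrt{c_1}\,n^{-7/2}$, uniformly in $x$. By Lemma \ref{le1}, with probability tending to one $\psi$ is admissible at all times $t\le t_n$. The proof of Theorem \ref{th2} uses only this, the conservation laws, and the inequalities of Lemma \ref{le3}, which remain valid. Its probabilistic part is uniform over all admissible $\psi$. \hfill$\Box$

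\medskip
In pattern recognition we need neither the bound (\ref{init}) nor the removal of near-duplicates, and we obtain bounds from both sides.

\begin{theorem}
\label{th3}
Let $Y\in\{-1,1\}$, consider the logistic loss, and let $L\ge2$, $\delta=0$ and $\epsilon\in(0,1)$. There are $c_5\ge0$ and $c_6>0$ such that, for $n$ sufficiently large, the following holds with probability at least $1-\epsilon$. For every $k_n$ and every gradient flow with (\ref{start}),
\[
\err^*+c_5\le\err(f_{\bw(t)})\le c_6\cdot(\err^*)^{1/32}+\epsilon
\]
for all sufficiently large $t$. We have $c_5>0$ whenever $\PROB\{0<|m(X)|<1\}>0$, and $c_6$ does not depend on the conditional distribution of $Y$ given $X$.
\end{theorem}

\noindent
\textbf{Remark 3.} Suppose that the labels are given by an arbitrary measurable function of $X$ and are flipped independently with probability $p<1/2$. By Theorem \ref{th3} the fully trained network is consistent if and only if $p=0$, and its asymptotic error tends to zero with $p$. This is tempered overfitting. The exponent $1/32$ is not optimized.

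\medskip
\noindent
\textbf{Remark 4.} Several cases remain open. We do not treat the plain ReLU ($\alpha=0$), fully connected subnetworks for $L\ge3$, a first layer which itself learns features, or discrete step sizes. We do not know whether the logarithm in Theorem \ref{th2} b) can be removed.

\section{Proofs}
\label{se4}

\subsection{Proof of Theorem \ref{th1}}

\begin{lemma}
\label{le1}
Let $K(x,z)=\PROB\{a_1^Tx+b_1>0,\ a_1^Tz+b_1>0\}$, which does not depend on $n$. The reproducing kernel Hilbert space of $K$ is $W$, with an equivalent norm. With probability tending to one, the layer (\ref{first}) satisfies (\ref{adm}) with $n^{-3}/2$ in place of $n^{-3}$.
\end{lemma}

\noindent
\textbf{Proof.} Let $\nu$ be a signed measure with finite support in $[0,1]^d$, and let $\hat\nu$ be its Fourier transform. Let $a$ be uniform on the sphere, and let $\nu_a$ be the image of $\nu$ under $x\mapsto a^Tx$. With $B=2\sqrt d$,
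\[
\iint K\,d\nu\,d\nu=\frac1{2B}\,\EXP\int_{-B}^B\nu_a((t,\infty))^2\,dt .
\]
The last integral is the supremum of $(\int\phi\,d\nu_a)^2$ over all $\phi$ with $\phi(-B)=0$ and $\int_{-B}^B(\phi')^2\le1$. Since $\nu_a$ lives on $[-B/2,B/2]$, a cut-off shows that it is comparable to the squared $H^{-1}(\R)$ norm of $\nu_a$. So $\iint K\,d\nu\,d\nu$ is comparable to $\EXP\int|\hat\nu(ta)|^2(1+t^2)^{-1}dt$.

In polar coordinates, $\|\nu\|^2_{H^{-s}(\R^d)}$ is a constant multiple of the same expression with the weight $|t|^{d-1}(1+t^2)^{-s}$. This weight is at most $(1+t^2)^{-1}$ and is comparable to it for $|t|\ge1$. For $|t|\le1$ we have $|\hat\nu(ta)|\le C\|\nu\|_{H^{-s}}$, as is seen by testing $\nu$ against $e^{-ita^Tx}$ times a cut-off function. Hence $\iint K\,d\nu\,d\nu$ is comparable to $\|\nu\|^2_{H^{-s}}$. The latter is the quadratic form of the reproducing kernel of $H^s(\R^d)$, and the restriction of this space to the cube is $W$. Kernels with comparable quadratic forms have the same Hilbert space, which proves the first assertion.

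The product $\psi(x)^T\psi(z)$ is an average of $N$ i.i.d.\ variables in $[0,1]$, which are $n^4$-Lipschitz in $x$ and $z$. Their mean differs from $K(x,z)$ by at most $Cn^{-4}$. Hoeffding's inequality on a grid of mesh $n^{-8}$ gives the second assertion. \hfill$\Box$

\medskip
Since the density is bounded, $\PROB\{\delta_i<t\,|\,X_i,Y_i\}\le Cnt^d$. Because $d\ge2$, this implies
\begin{equation}
\label{design}
\EXP\Big\{\frac1{\delta_i}\,\Big|\,X_i,Y_i\Big\}\le Cn^{1/d}=\frac{CR_n^2}{n},
\end{equation}
and the event $\Omega_n=\{\min_i\delta_i\ge n^{-3/2}\}$ has probability at least $1-C/n$.

\begin{lemma}
\label{le2}
Let $\psi$ be admissible and let $n$ be sufficiently large.

\noindent
\textbf{a)} On $\Omega_n$ we have $\|\sum_ia_i\psi(X_i)\|^2\ge C^{-1}\sum_i\delta_ia_i^2$ for all $a\in\R^n$. Moreover, for all $h_0\in W$ and $\beta\in\R^n$ there is $v\in\R^N$ with $v^T\psi(X_i)=h_0(X_i)+\beta_i$ for all $i$ and
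\[
\|v\|\le C\|h_0\|_W+C\Big(\sum_i\beta_i^2/\delta_i\Big)^{1/2}.
\]
\textbf{b)} For all $v\in\R^N$ and $z_1,\dots,z_{2n}\in[0,1]^d$ there is $h\in W$ with $\|h\|_W\le C\|v\|$ and $\sum_j|v^T\psi(z_j)-h(z_j)|^2\le2n^{-2}\|v\|^2$.
\end{lemma}

\noindent
\textbf{Proof.} \textbf{a)} Let $\phi$ be smooth with support in $(-1/2,1/2)^d$ and $\phi(0)=1$. Set $h(x)=\sum_i\beta_i\phi((x-X_i)/\delta_i)$. The summands have disjoint supports, so $h(X_i)=\beta_i$, and scaling gives $\|h\|_W^2\le C\sum_i\beta_i^2/\delta_i$. For the fractional part of the norm, note that at most two summands contribute to the difference of a derivative at two points.

Let $\bK=(K(X_i,X_j))_{i,j}$. By the reproducing property, $\sum_ia_i\beta_i\le C\|h\|_W(a^T\bK a)^{1/2}$. The choice $\beta_i=\delta_ia_i$ gives $a^T\bK a\ge C^{-1}\sum_i\delta_ia_i^2\ge C^{-1}n^{-3/2}\|a\|^2$. The Gram matrix $\bK_\psi$ of the vectors $\psi(X_i)$ differs from $\bK$ by at most $n^{-2}$ in operator norm. Hence $\bK_\psi\succeq\bK/2$, which is the first assertion. For $y_i=h_0(X_i)+\beta_i$, the shortest $v$ with these values satisfies
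\[
\|v\|^2=y^T\bK_\psi^{-1}y\le2y^T\bK^{-1}y\le C\|h_0+h\|_W^2 .
\]

\noindent
\textbf{b)} Now let $\bK=(K(z_i,z_j))_{i,j}$. By (\ref{adm}), for all $a\in\R^{2n}$,
\[
\sum_ja_jv^T\psi(z_j)\le\|v\|\,(a^T\bK a)^{1/2}+\sqrt2\,n^{-1}\|v\|\,\|a\| .
\]
The right-hand side is the support function of the sum of two compact convex sets. One consists of the vectors $(h(z_j))_j$ with $h$ of kernel norm at most $\|v\|$, and the other is a Euclidean ball. So $(v^T\psi(z_j))_j$ belongs to this sum. \hfill$\Box$

\medskip
For a neuron $u$ in layer $2$ let $\pi_u$ be the product of the $L-1$ scalar weights on its path to the output. Along a gradient flow we write $F(t)=F_n(\bw(t))$ and
\[
\Gamma^2=\sum_u\pi_u^2,\qquad
\Delta=\min\Big\{\Big\|\frac1n\sum_{i\in I}\gamma_i\rho_i\psi(X_i)\Big\|:\ \gamma_i\in[\alpha^{L-1},1]\Big\}.
\]
On $\Omega_n$, Lemma \ref{le2} a) yields
\begin{equation}
\label{Delta}
\Delta^2\ge\frac1{Cn^2}\sum_{i\in I}\delta_i\rho_i^2 .
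\end{equation}

\begin{lemma}
\label{le3}
Every gradient flow has the following properties, where $0\le t_0\le t$.

\noindent
\textbf{a)} $-\dot F\ge\|\dot\bw\|^2\ge\Gamma^2\Delta^2$ almost everywhere.

\noindent
\textbf{b)} There is a constant $C_1$ such that $\|\bw_k(t)\|\ge C_1\|\bw_k(t_0)\|$ implies $|\pi_u(t)|\ge C^{-1}\|\bw_k(t)\|^{L-1}$ for some neuron $u$ of the $k$-th subnetwork.

\noindent
\textbf{c)} On $\Omega_n$, with the convention $0/0=0$,
\[
S(\bw(t))\le C\cdot S(\bw(t_0))+C\int_{t_0}^t\frac{-\dot F(t')}{\Delta(t')}\,dt' .
\]
\end{lemma}

\noindent
\textbf{Proof.} \textbf{a)} An absolutely continuous function $z(t)$ satisfies $\dot z=0$ almost everywhere on $\{z=0\}$. So $\frac{d}{dt}\sigma(z)=\sigma'(z)\dot z$ almost everywhere, for any value of $\sigma'(0)$. Induction over the layers gives $\frac d{dt}f_\bw(X_i)=\bg_i^T\dot\bw$, and hence $-\dot F=\|\dot\bw\|^2$. Each neuron $u$ in layer $2$ has exactly one path to the output. So the $v_u$-component of $\bg_i$ is $\pi_u\gamma_{u,i}\psi(X_i)$ with $\gamma_{u,i}\in[\alpha^{L-1},1]$, and $\|\dot v_u\|\ge|\pi_u|\Delta$.

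\noindent
\textbf{b)} Let $\mathrm{in}(u)$ be the vector of incoming weights of a neuron $u$. Since $\sigma(z)=z\sigma'(z)$, we have $w_u\dot w_u=\mathrm{in}(u)^T\frac d{dt}\mathrm{in}(u)$. Hence
\begin{equation}
\label{conserved}
w_u^2-\|\mathrm{in}(u)\|^2\quad\text{is constant in time.}
\end{equation}
Put $e=\|\bw_k(t_0)\|^2$. In the $k$-th subnetwork each quantity (\ref{conserved}) is at most $e$ in absolute value, and so is their sum over any layer. So the squared norms of consecutive layers of weights differ by at most $e$. It follows that the square of the outer weight is at least $\|\bw_k(t)\|^2/L-Le$. Furthermore, every neuron $u$ above layer $2$ has a child $u'$ with $w_{u'}^2\ge(w_u^2-e)/k_0$. If $C_1$ is large enough, following such children yields a path on which all squared weights are at least $\|\bw_k(t)\|^2/C$.

\noindent
\textbf{c)} Let $S^+(t)=\sum_k\big(\|\bw_k(t)\|^L-C_1^L\|\bw_k(t_0)\|^L\big)_+$. Only subnetworks as in b) contribute to its derivative. By the Cauchy--Schwarz inequality, b) and a),
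\[
\dot S^+\le C\,\Gamma\,\|\dot\bw\|\le C\,\frac{-\dot F}{\Delta}.
\]
Here $\Delta=0$ implies $\dot\bw=0$ by (\ref{Delta}). Finally, $S^+(t_0)=0$ and $S(\bw(t))\le S^+(t)+C_1^LS(\bw(t_0))$. \hfill$\Box$

\medskip
\noindent
\textbf{Proof of Theorem \ref{th1}.} We work on $\Omega_n$. Since $F$ is nonincreasing, (\ref{start}) implies that $\max_{i\in I}|f_{\bw(t)}(X_i)|$ is bounded away from zero for $t\ge t_0$. We have $|f_\bw(x)|\le C\,\Gamma\|\bw\|$. Hence $\Gamma$ is bounded away from zero at the times when $\|\bw_k(t)\|\le1+C_1\|\bw_k(t_0)\|$ for all $k$. At all other times $\Gamma\ge1/C$ by Lemma \ref{le3} b).

Suppose that $F$ does not tend to zero. Then $\max_{i\in I}|\rho_i|$ is bounded away from zero, for either loss. By (\ref{Delta}) and Lemma \ref{le3} a), so is $-\dot F$. This contradicts $F\ge0$.

Now let the outer weights start at zero. Then $F(0)=F_n(0)$, and at time zero $\rho_i$ is a fixed nonzero multiple of $Y_i$. The velocity of an outer weight $w_u$ is the continuous function $-\frac1n\sum_{i\in I}\rho_ig_u(X_i)$ of the weights. So it suffices to show that $\sum_{i\in I}Y_ig_u(X_i)\ne0$ almost surely. Fix all weights below $u$ except one vector $v_{u'}$, with the scalar weights being nonzero. As a function of $v_{u'}$, this sum coincides at each point with one of finitely many affine functions. Their gradients are nonzero multiples of vectors $\sum_{i\in I}\gamma_iY_i\psi(X_i)$ with $\gamma_i>0$. These do not vanish by Lemma \ref{le2} a), so the zero set is a null set. \hfill$\Box$

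\subsection{Proof of Theorem \ref{th2}}

Let $q=k_0^{L-2}$. A subnetwork with $\|\bw_k\|=1$ computes $\Phi(v_1^T\psi(x),\dots,v_q^T\psi(x))$, where $\|v_j\|\le1$ and $\Phi:\R^q\to\R$ is $\sqrt q$-Lipschitz. For each choice of slopes in $\{\alpha,1\}$, the input of each neuron is a linear form in the arguments of $\Phi$. Hence $\Phi$ is linear on each cell of an arrangement of at most $N_0=N_0(L,k_0)$ hyperplanes $\{z:a_\nu^Tz=0\}$ with $\|a_\nu\|=1$. Let $\PL$ be the set of all functions $\Phi$ with these two properties.

\begin{lemma}
\label{le4}
For $\Phi\in\PL$ and $z,y,u\in\R^q$ with $\|u\|\le e$,
\[
|\Phi(z+y+u)-\Phi(z+y)-\Phi(z+u)+\Phi(z)|\le C\sum_\nu\big|T_e(a_\nu^T(z+y))-T_e(a_\nu^Tz)\big| .
\]
\end{lemma}

\noindent
\textbf{Proof.} By continuity it suffices to consider almost all $z$. Then the left-hand side equals
\[
\Big|\int_0^1\big(\nabla\Phi(z+ty+u)-\nabla\Phi(z+ty)\big)^Ty\,dt\Big| ,
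\]
and for almost all $t$ the segment from $z+ty$ to $z+ty+u$ crosses the hyperplanes one at a time. Since $\Phi$ is continuous, its gradient jumps at the $\nu$-th hyperplane by a multiple of $a_\nu$, of length at most $2\sqrt q$. This hyperplane is crossed only if $|a_\nu^T(z+ty)|\le e$. The integral of $|a_\nu^Ty|$ over these $t$ is the $\nu$-th term on the right-hand side. \hfill$\Box$

\medskip
For $\ell\in\{1,1/2,1/4,\dots\}$ we partition $[0,1]^d$ into dyadic cubes of side $\ell$, which we call $\ell$-cubes. We need two known facts.

The first is the Bramble--Hilbert lemma (see Dupont and Scott (1980), also for fractional $s$), combined with the Sobolev embedding and scaling. For $h\in W^q$ and each $\ell$-cube $Q$ there is an $\R^q$-valued polynomial $P_Q$ of degree less than $s$ with
\[
\sup_Q\|h-P_Q\|\le e_Q:=C\ell^{1/2}|h|_{s,Q},
\]
where $|h|_{s,Q}$ is the Sobolev seminorm of order $s$ on $Q$. The number $e_Q$ is increasing in $Q$. If $\|h\|_W\le1$, then
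\begin{equation}
\label{BH}
\sum_{\ell\text{-cubes }Q}e_Q^2\le C\ell\qquad\text{and}\qquad\sup_Q\|P_Q\|\le C .
\end{equation}

The second is due to Wongkew (1993). For $t\le1$, the points of $[0,1]^d$ within distance $t$ of the zero set of a nonzero polynomial have volume at most $Ct$, where $C$ depends only on $d$ and the degree. Consequently:
\begin{equation}
\label{zero}
\text{if a cube is split into $\mu^d$ equal cubes, the zero set meets at most $C\mu^{d-1}$ of them.}
\end{equation}

\begin{lemma}
\label{le5}
There is $\gamma=\gamma(d)>0$ with the following property. Let $r\le b\le1$ be powers of two. Let $(x_i,z_i)$ be pairs of points such that $x_i$ and $z_i$ lie in the same $r$-cube and each $b$-cube contains at most one pair. Let $G_i$ be independent standard normal variables. Then
\[
\EXP\sup_{\Phi\in\PL,\ \|h\|_W\le1}\Big|\sum_iG_i\big(\Phi(h(x_i))-\Phi(h(z_i))\big)\Big|\le C\,b^{(1-d)/2}\Big(\frac rb\Big)^\gamma .
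\]
\end{lemma}

\noindent
\textbf{Proof.} The argument has five steps. Let $b_*\in[r,b]$ be a power of two, which we choose at the end.

In the \emph{first step} we decompose the sum according to scales. For an $\ell$-cube $Q$ with $b_*\le\ell\le1$ let $P'=P_Q$, and let $P$ be the polynomial of the parent of $Q$. Then $\|P'-P\|\le\varepsilon_Q$ on $Q$, where $\varepsilon_Q$ is twice the number $e$ of the parent. For $\ell=1$ we take $P=0$ and $\varepsilon_Q=C$. By (\ref{BH}), $\sum_Q\varepsilon_Q^2\le C\ell$ at each scale. Let $D^Q$ be the vector with the entries
\[
D_i^Q=\Phi(P'(x_i))-\Phi(P'(z_i))-\Phi(P(x_i))+\Phi(P(z_i)),
\]
indexed by the pairs in $Q$. There are at most $\mu^d$ of them, where $\mu=\ell/b_*$. By telescoping, the sum in the lemma equals
\begin{equation}
\label{tele}
\sum_{\ell=b_*,2b_*,\dots,1}\ \sum_{\ell\text{-cubes }Q}\ \sum_iG_iD_i^Q
\end{equation}
plus a remainder. The remainder is at most $C\sum_i|G_i|e_{Q_i}$, where $Q_i$ is the $b_*$-cube of the $i$-th pair. These cubes are distinct and there are at most $b^{-d}$ pairs. So the expected supremum of the remainder is at most $Cb^{-d/2}b_*^{1/2}$.

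In the \emph{second step} we separate the randomness from $\Phi$ and $h$. The functions $a_\nu^TP$ and $a_\nu^TP'$ belong to a fixed finite-dimensional space of polynomials. So their signs at the at most $2\mu^d$ points in $Q$ form at most $(2\mu)^C$ patterns. On the points with given signs, $\Phi\circ P$ and $\Phi\circ P'$ coincide with polynomials of degree less than $s$. Hence $D^Q$ lies in one of at most $(2\mu)^C$ subspaces of dimension at most $C$, which depend only on the points. Let $\xi_Q$ be the largest norm of the projections of $(G_i)_i$ onto these subspaces. Then
\begin{equation}
\label{xi}
\Big|\sum_iG_iD_i^Q\Big|\le\xi_Q\|D^Q\|\qquad\text{and}\qquad\EXP\xi_Q^4\le C\log^2(2\ell/r),
\end{equation}
where the second bound follows from the Gaussian tail and the union bound.

In the \emph{third step} we bound $\|D^Q\|$ for an arbitrary cube. A polynomial of bounded degree which is bounded by $e$ on $Q$ varies by at most $Cer/\ell$ within a pair. We use this for $P'-P$, and apply Lemma \ref{le4} with $z=P(z_i)$, $y=P(x_i)-P(z_i)$ and $u=P'(z_i)-P(z_i)$. With $p_\nu=a_\nu^TP$ this gives
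\begin{equation}
\label{point}
|D_i^Q|\le C\varepsilon_Q\frac r\ell+C\sum_\nu\big|T_{\varepsilon_Q}p_\nu(x_i)-T_{\varepsilon_Q}p_\nu(z_i)\big| .
\end{equation}
By (\ref{zero}), any number $t$ lies strictly between $p_\nu(x_i)$ and $p_\nu(z_i)$ for at most $C\mu^{d-1}$ pairs. Integrating over $|t|\le\varepsilon_Q$, we see that the $\nu$-th terms in (\ref{point}) sum over $i$ to at most $C\varepsilon_Q\mu^{d-1}$. Each of them is at most $2\varepsilon_Q$. Since $r/\ell\le1/\mu$, we obtain
\begin{equation}
\label{all}
\|D^Q\|^2\le C\varepsilon_Q^2\mu^{d-1}.
\end{equation}

In the \emph{fourth step} we improve this bound for most cubes. Put $\Lambda=(\ell/r)^{1/4}$ and $\lambda=\Lambda\ell^s$. We claim that there is a set of exceptional $\ell$-cubes, which depends on $\Phi$ and $h$ and has proportion at most $C\Lambda^{-1/(2s)}$, such that on all other cubes
\begin{equation}
\label{most}
|D_i^Q|\le C\lambda r/\ell .
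\end{equation}
If $\lambda\ge1$, this holds on all cubes, because $P$ and $P'$ are bounded by $C$. If $\Lambda^{1/(2s)}<2$, we may declare all cubes exceptional.

In the remaining case let $A\ge2$ be the largest power of two with $A\le\Lambda^{1/(2s)}$. Since $A\ell\le\lambda^{1/s}<1$, the cube $Q$ lies in an $A\ell$-cube $\tilde Q$. Call $Q$ exceptional if $e_{\tilde Q}>\lambda$, or if for some $\nu$ the polynomial $(a_\nu^TP_{\tilde Q})^2-25\lambda^2$ takes both signs on $Q$. By (\ref{BH}), the first condition holds for a proportion of at most
\[
C\,\frac{(A\ell)^{d+1}}{\lambda^2}=C\,\frac{A^{2s}}{\Lambda^2}\le\frac C\Lambda .
\]
By (\ref{zero}), the second holds for a proportion of at most $C/A$.

Let $Q$ not be exceptional. Then $\varepsilon_Q\le2\lambda$ and $\|P-P_{\tilde Q}\|\le2\lambda$ on $Q$. So for each $\nu$ we have either $|p_\nu|\ge3\lambda$ on $Q$ or $|p_\nu|\le7\lambda$ on $Q$. In the first case the $\nu$-th term in (\ref{point}) vanishes, and in the second it is at most $C\lambda r/\ell$. This proves (\ref{most}).

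In the \emph{fifth step} we sum up. Fix $\ell$ and write $H=\log^{1/2}(2\ell/r)$. By (\ref{most}), the cubes which are not exceptional contribute to (\ref{tele}) at most $C(\sum_Q\xi_Q^2)^{1/2}\,b_*^{-d/2}\lambda r/\ell$. By (\ref{xi}) the expectation of this bound is at most
\[
CH\,b_*^{-d/2}\ell^{1/2}(r/\ell)^{3/4}\le CH\,b_*^{(1-d)/2}(r/\ell)^{1/4}.
\]
By H\"older's inequality and (\ref{all}), the exceptional cubes contribute at most
\[
\big(C\Lambda^{-1/(2s)}\ell^{-d}\big)^{1/4}\Big(\sum_Q\xi_Q^4\Big)^{1/4}\big(C\ell\mu^{d-1}\big)^{1/2}.
\]
The expectation of this bound is at most $CH\,b_*^{(1-d)/2}(r/\ell)^{1/(32s)}$. Neither bound depends on $\Phi$ or $h$. Summing over $\ell$ and adding the remainder, we get with $\gamma_0=1/(64s)$ the total
\[
Cb_*^{(1-d)/2}(r/b_*)^{\gamma_0}+Cb^{-d/2}b_*^{1/2}.
\]
Choosing $b_*$ within a factor two of $b\cdot(r/b)^{\gamma_0/d}$ gives the assertion with $\gamma=\gamma_0/(2d)$. \hfill$\Box$

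\medskip
Let $\F_n(M)$ be the set of all networks $f_\bw$ with $S(\bw)\le M\cdot R_n$, with any $k_n$ and any admissible $\psi$. This is a subset of the separable space $C([0,1]^d)$, so the suprema below are measurable.

\begin{lemma}
\label{le6}
For at most $n$ pairs as in Lemma \ref{le5},
\[
\EXP\sup_{f\in\F_n(M)}\frac1n\sum_iG_i\big(f(x_i)-f(z_i)\big)\le CM\Big((nb^d)^{-\frac{d-1}{2d}}(r/b)^\gamma+n^{-1/2}\Big).
\]
\end{lemma}

\noindent
\textbf{Proof.} By homogeneity, $f_\bw$ is a linear combination of subnetworks with weight vectors of norm one, with the coefficients $\|\bw_k\|^L$. By Lemma \ref{le2} b), the values of such a subnetwork at the given points differ by at most $C/n$ in Euclidean norm from those of a function $C\cdot\Phi\circ h$ with $\Phi\in\PL$ and $\|h\|_W\le1$. So by Lemma \ref{le5} the left-hand side is at most $\frac{MR_n}n\cdot C(b^{(1-d)/2}(r/b)^\gamma+n^{-1/2})$. \hfill$\Box$

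\medskip
The next lemma expresses that networks in $\F_n(M)$ have no spikes.

\begin{lemma}
\label{le7}
Let $\beta\ge1$ and $\eta,\epsilon\in(0,1)$. Let $U$ be a function of $(X,Y)$ with finitely many values in $[-\beta,\beta]$, and let $U_i$ be its value at $(X_i,Y_i)$. For a power of two $r$, let $\mu_i$ be the conditional distribution of $X$ given that $X$ lies in the $r$-cube of $X_i$ and that $U=U_i$.

There is a constant $C_2$, which may depend on $\beta$, $\eta$, $\epsilon$ and $U$, with the following property. For any sequence $1\le M_n\le\log n$ one can choose $r=r_n$ such that, for $n$ sufficiently large and with probability at least $1-\epsilon$,
\begin{align}
\frac1n\sum_iU_i\int T_\beta\big(f(X_i)-f(x)\big)\,\mu_i(dx)&\le\eta\quad\text{for all }f\in\F_n(M_n),\label{tw1}\\
\frac1n\sum_i\mu_i(B)&\le\eta+C_2M_n^{d/\gamma}\,\PROB_X(B)\quad\text{for all Borel sets }B,\label{tw2}\\
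\frac1n\sum_i\int\min\{1,|m(x)-m(X_i)|\}\,\mu_i(dx)&\le\eta.\label{tw3}
\end{align}
\end{lemma}

\noindent
\textbf{Proof.} Let $\eta_1,\eta_2\in(0,1)$ be small constants. Choose the power of two $b$ such that $\eta_1\le nb^d<2^d\eta_1$. Let $r$ be the largest power of two with $r\le b\cdot(\eta_2/M_n)^{1/\gamma}$. Let $I_1$ be the set of all $i$ for which $X_i$ is the only design point in its $b$-cube. Then $\PROB\{i\notin I_1\}\le C\eta_1$.

Given the data, draw independent points $Z_i$ with distributions $\mu_i$. Conditionally on all $U_i$ and the $r$-cubes of all $X_i$, the set $I_1$ is fixed, the pairs $(X_i,Z_i)$ are independent, and each pair is exchangeable. Since $T_\beta$ is odd, the distribution of
\[
\sup_{f\in\F_n(M_n)}\frac1n\sum_{i\in I_1}U_iT_\beta\big(f(X_i)-f(Z_i)\big)
\]
does not change if the summands are multiplied by independent random signs. We apply the contraction principle and the comparison of Rademacher with Gaussian averages (Ledoux and Talagrand (1991), Chapter 4), and then Lemma \ref{le6}. Together with Jensen's inequality this shows that the supremum over $f$ of the left-hand side of (\ref{tw1}) has expectation at most
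\[
C\beta^2\eta_1+C\beta\big(\eta_1^{-1/2}\eta_2+n^{-1/2}\log n\big).
\]
The supremum is nonnegative. So Markov's inequality gives (\ref{tw1}) with probability at least $1-\epsilon/3$, if we choose first $\eta_1$ and then $\eta_2$ small enough.

Let $J$ be the number of values of $U$. Let $I_0$ be the set of all $i\in I_1$ for which the event defining $\mu_i$ has probability at least $\eta_1r^d/J$. There are at most $Jr^{-d}$ such events, so $\PROB\{i\notin I_0\}\le C\eta_1$. For small $\eta_1$, at most $\eta n$ indices lie outside $I_0$ with probability at least $1-\epsilon/3$. The $r$-cubes belonging to $I_0$ are distinct, and therefore
\[
\frac1n\sum_{i\in I_0}\mu_i(B)\le\frac{J}{\eta_1nr^d}\,\PROB_X(B)\le C_2M_n^{d/\gamma}\,\PROB_X(B).
\]
This gives (\ref{tw2}).

Finally, $Z_i$ has distribution $\PROB_X$ and $\|X_i-Z_i\|_\infty\le r\to0$. Approximating $m$ in $L_1(\PROB_X)$ by continuous functions gives $\EXP|m(X_i)-m(Z_i)|\to0$, which implies (\ref{tw3}). \hfill$\Box$

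\medskip
\noindent
\textbf{Proof of Theorem \ref{th2}.} We proceed in three steps and work on $\Omega_n$. In this proof the constants may also depend on $\kappa$, $\epsilon$, $c_1$ and the distribution of $(X,Y)$.

In the \emph{first step} we show the following. Let $\delta\ge0$ be sufficiently small and let $1\le M_n\le\log n$. For $n$ sufficiently large and with probability at least $1-\epsilon/2$, every $f\in\F_n(M_n)$ with $\frac1n\sum_{i\in I}|f(X_i)-Y_i|^2\le\kappa\tau^2$ satisfies
\begin{equation}
\label{static}
\int\min\{1,|f(x)-m(x)|^2\}\,\PROB_X(dx)\ge C^{-1}M_n^{-d/\gamma}.
\end{equation}
Put $\zeta=Y-m(X)$, $\zeta_i=Y_i-m(X_i)$, $a_i=f(X_i)-m(X_i)$ and $\nu=(1-\kappa)\tau^2/10$. Choose $\beta\ge1$ with $\EXP(T_\beta\zeta)^2\ge\kappa\tau^2+9\nu$. Choose $U$ with finitely many values in $[-\beta,\beta]$ and $|U-T_\beta\zeta|\le\nu/\beta$. For small $\delta$ and large $n$, with probability at least $1-\epsilon/4$,
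\[
\frac1n\sum_i(T_\beta\zeta_i)^2\ge\kappa\tau^2+8\nu\qquad\text{and}\qquad4\beta^2\cdot\frac{n-|I|}n\le2\nu .
\]
We have $2\,T_\beta\zeta_i\cdot T_\beta a_i\ge(T_\beta\zeta_i)^2-(T_\beta\zeta_i-T_\beta a_i)^2$. The last square is at most $|f(X_i)-Y_i|^2$ and at most $4\beta^2$. Hence $\frac1n\sum_iT_\beta\zeta_i\cdot T_\beta a_i\ge3\nu$, and so
\[
\frac1n\sum_iU_i\cdot T_\beta a_i\ge2\nu .
\]
Let $B=\{x:|f(x)-m(x)|>\nu/(2\beta)\}$. For every $x$,
\[
\big|T_\beta(f(X_i)-f(x))-T_\beta a_i\big|\le\frac\nu{2\beta}+2\beta\cdot1_B(x)+2\beta\min\{1,|m(x)-m(X_i)|\}.
\]
We apply Lemma \ref{le7} with $\epsilon/4$ and $\eta=\min\{1/2,\nu/(2+8\beta^2)\}$. It gives
\[
\eta\ge2\nu-\frac\nu2-4\beta^2\eta-2\beta^2C_2M_n^{d/\gamma}\,\PROB_X(B).
\]
Thus $2\beta^2C_2M_n^{d/\gamma}\PROB_X(B)\ge\nu$, which implies (\ref{static}).

In the \emph{second step} we prove a). By (\ref{Delta}) and the definition of $I$ we have $\Delta^2\ge\delta F/(CR_n^2)$. Lemma \ref{le3} c) and (\ref{init}) give, for all $t$,
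\[
S(\bw(t))\le CR_n+CR_n\delta^{-1/2}\int_0^{F(0)}\frac{dy}{\sqrt y}\le C\delta^{-1/2}R_n .
\]
So (\ref{static}) applies with a constant $M_n$.

In the \emph{third step} we prove b). Let $L=2$ and $\delta=0$. By (\ref{design}), $\sum_iY_i^2/\delta_i\le CR_n^2$ with probability at least $1-\epsilon/4$. Put $A=\Gamma^2=\sum_uw_u^2$ and $r_i=Y_i-f_\bw(X_i)$. The Cauchy--Schwarz inequality and (\ref{Delta}) give, as long as $F>0$,
\[
\dot A=\frac4n\sum_ir_if_\bw(X_i)=\frac4n\sum_ir_iY_i-4F\le CR_n\Delta-4F\le CR_n^2\,\frac{\Delta^2}F .
\]
By Lemma \ref{le3} a) it follows that $A\dot A\le CR_n^2(-\dot F)/F$, and so
\[
A(t)^2\le A(0)^2+CR_n^2\log\frac{F(0)}{F(t)} .
\]
By (\ref{conserved}) we have $S(\bw(t))\le2A(t)+S(\bw(0))$. We use these bounds up to the first time $t_1$ with $F(t_1)\le n^{-3}$. On $\Omega_n$ we have $\Delta^2\ge F/(Cn^{5/2})$, so Lemma \ref{le3} c) gives $S(\bw(t))\le C\cdot S(\bw(t_1))+C$ for $t\ge t_1$. Altogether,
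\[
S(\bw(t))\le CR_n\sqrt{\log\big(2+\min\{n,1/F(t)\}\big)}\qquad(t\ge0).
\]
Now (\ref{static}) with $M_n=C\sqrt{\log(2+\min\{n,1/\epsilon_n\})}$ proves b). \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}

Let $\chi(z)=\min\{1,(1-z)_+\}$. Then $\err(f)\le\EXP\chi(Yf(X))$ for every fixed $f$.

\begin{lemma}
\label{le8}
Let $Y\in\{-1,1\}$ and $M>0$. For $n$ sufficiently large,
\[
\EXP\sup_{f\in\F_n(M)}\Big(\EXP\chi(Yf(X))-\frac1n\sum_i\chi(Y_if(X_i))\Big)\le CM^{1/16}.
\]
\end{lemma}

\noindent
\textbf{Proof.} We may assume that $\lambda=M^{-1/4}\ge2$. By symmetrization it suffices to bound $\EXP\sup_f\frac1n\sum_i\omega_i\chi(Y_if(X_i))$, where the $\omega_i$ are independent random signs.

Choose the power of two $b$ with $\lambda\le nb^d<2^d\lambda$, and let $z_i$ be the centre of the $b$-cube of $X_i$. In each $b$-cube we keep the first $J=\lceil\lambda^2\rceil$ design points and drop the others. By Markov's inequality a point is dropped with probability at most $C\lambda/J$. So the dropped points contribute at most $C/\lambda$.

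Condition on the data. The kept points form $J$ groups with at most one point in each cube. By Lemma \ref{le6} with $r=b$, the set of vectors $(f(X_i)-f(z_i))_{i\text{ kept}}$, $f\in\F_n(M)$, has Gaussian width at most $CJMn$. Sudakov's inequality (Ledoux and Talagrand (1991), Theorem 3.18) states that a set of Gaussian width $w$ is covered by $\exp(Cw^2/t^2)$ Euclidean balls of radius $t$. For $t=\sqrt n/\lambda$ we obtain a cover by at most $\exp(Cn/\lambda^2)$ balls.

Replacing $f(X_i)$ by $f(z_i)+y_i$, where $y$ is the centre of a suitable ball, changes the average by at most $1/\lambda$. Moreover $\chi(z)=\int_0^11_{\{z<t\}}dt$. For fixed $y$, as $t$ and the values $f(z_i)$ vary, the indicators $1_{\{Y_i(f(z_i)+y_i)<t\}}$ form at most $(J+1)^2$ patterns in each of the $b^{-d}\le n/\lambda$ cubes. So the logarithm of the total number of patterns is at most $Cn\log(\lambda)/\lambda$. The maximal inequality for finitely many Rademacher sums now gives the bound
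\[
\frac C\lambda+C\sqrt{\frac{\log\lambda}\lambda}\le C\lambda^{-1/4}=CM^{1/16}.
\]
\hfill$\Box$

\medskip
\noindent
\textbf{Proof of Theorem \ref{th3}.} We work on $\Omega_n$ and proceed in three steps.

In the \emph{first step} we bound the size of the normalized network. Let $\eta_0>0$. By the regularity of $\PROB_X$ there is a smooth function $h_0$ with $|h_0|\le1$ and $\PROB\{h_0(X)\ne\mathrm{sgn}\,m(X)\}\le\eta_0$. Then $\EXP|Y-h_0(X)|^2\le4(\err^*+\eta_0)$. We apply Lemma \ref{le2} a) with $\beta_i=Y_i-h_0(X_i)$, together with (\ref{design}) and Markov's inequality. For $n$ sufficiently large and with probability at least $1-\epsilon/4$, this yields a vector $v^*$ with
\[
(v^*)^T\psi(X_i)=Y_i\quad(i=1,\dots,n),\qquad\|v^*\|\le CR_n\sqrt{(\err^*+\eta_0)/\epsilon}.
\]

Consider a gradient flow with (\ref{start}). By Theorem \ref{th1} there is a time $t_1$ after which $nF(t)\le1/4$. From then on each loss $\varphi_i=\varphi(Y_i,f_\bw(X_i))$ is at most $1/4$. Therefore
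\[
-Y_i\rho_i=1-e^{-\varphi_i}\ge\frac{\varphi_i}2\qquad\text{and}\qquad Y_if_{\bw(t)}(X_i)\ge\theta(t):=\log\frac1{2nF(t)} .
\]
Taking the inner product with $v^*$ in the definition of $\Delta$, we get $\Delta\ge\alpha^{L-1}F/(2\|v^*\|)$. So by Lemma \ref{le3} c),
\[
S(\bw(t))\le C\cdot S(\bw(t_1))+C\|v^*\|\log\frac{F(t_1)}{F(t)} .
\]
We divide by $\theta(t)$, which tends to infinity. For all sufficiently large $t$ the function $f=f_{\bw(t)}/\theta(t)$ then satisfies
\begin{equation}
\label{margin}
f\in\F_n(M)\quad\text{with}\quad M=C\sqrt{(\err^*+\eta_0)/\epsilon},\qquad Y_if(X_i)\ge1\quad(i=1,\dots,n).
\end{equation}
It has the same sign as $f_{\bw(t)}$, and $M$ does not depend on $k_n$ or on the starting value.

In the \emph{second step} we prove the upper bound. By (\ref{margin}) we have $\chi(Y_if(X_i))=0$ for all $i$. The supremum in Lemma \ref{le8} is nonnegative. So by Markov's inequality, with probability at least $1-\epsilon/4$ every $f$ with (\ref{margin}) satisfies
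\[
\err(f)\le\frac{C}{\epsilon}\,M^{1/16}\le c_6\cdot(\err^*)^{1/32}+c_6\cdot\eta_0^{1/32},
\]
where $c_6=C\epsilon^{-33/32}$. We choose $\eta_0$ such that the last term is at most $\epsilon$.

In the \emph{third step} we prove the lower bound. It is trivial with $c_5=0$, so assume that $\PROB\{0<|m(X)|<1\}>0$. Then for some $c_0>0$ one of the sets $\{c_0\le m<1\}$ and $\{-1<m\le-c_0\}$ has positive $\PROB_X$-measure. We treat the first set and call it $B_0$; the second is handled in the same way with the signs reversed. Put
\[
p_0=\PROB\{X\in B_0,\ Y=-1\}>0,\qquad U=-1_{\{X\in B_0,\ Y=-1\}},\qquad B=\{x\in B_0:f(x)<0\}.
\]
We apply Lemma \ref{le7} with $\beta=1$, $\eta=p_0/8$, $M_n=\max\{M,1\}$ and $\epsilon/4$. If $U_i=-1$, then $f(X_i)\le-1$ and $\mu_i$ is concentrated on $B_0$. For such $i$ we have $U_iT_1(f(X_i)-f(x))=1$ whenever $x\in B_0\setminus B$. With probability tending to one there are at least $np_0/2$ such indices. Hence (\ref{tw1}) and (\ref{tw2}) give
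\[
\eta\ge\frac{p_0}2-\frac2n\sum_i\mu_i(B)\ge\frac{p_0}2-2\eta-2C_2M_n^{d/\gamma}\,\PROB_X(B).
\]
It follows that
\[
\err(f)-\err^*\ge\int_B|m(x)|\,\PROB_X(dx)\ge\frac{c_0\,p_0}{16\,C_2\max\{M,1\}^{d/\gamma}}=:c_5>0 .
\]
For $n$ sufficiently large, the exceptional events have total probability at most $\epsilon$. \hfill$\Box$

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bartlett, P. L., Long, P. M., Lugosi, G., and Tsigler, A. (2020). Benign overfitting in linear regression. \emph{PNAS} 117, 30063--30070.
\item Beaglehole, D., Belkin, M., and Pandit, P. (2023). On the inconsistency of kernel ridgeless regression in fixed dimensions. \emph{SIAM J. Math. Data Sci.} 5, 854--872.
\item Belkin, M., Rakhlin, A., and Tsybakov, A. B. (2019). Does data interpolation contradict statistical optimality? \emph{AISTATS}.
\item Bourdaud, G., and Meyer, Y. (1991). Fonctions qui op\`erent sur les espaces de Sobolev. \emph{J. Funct. Anal.} 97, 351--360.
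\item Brutzkus, A., Globerson, A., Malach, E., and Shalev-Shwartz, S. (2018). SGD learns over-parameterized networks that provably generalize on linearly separable data. \emph{ICLR}.
\item Buchholz, S. (2022). Kernel interpolation in Sobolev spaces is not consistent in low dimensions. \emph{COLT}.
\item Chen, Z., Vanden-Eijnden, E., and Bruna, J. (2022). On feature learning in neural networks with global convergence guarantees. arXiv:2204.10782.
\item Devroye, L., Gy\"orfi, L., and Krzy\.zak, A. (1998). The Hilbert kernel regression estimate. \emph{J. Multivariate Anal.} 65, 209--227.
\item Du, S. S., Hu, W., and Lee, J. D. (2018). Algorithmic regularization in learning deep homogeneous models: layers are automatically balanced. \emph{NeurIPS}.
\item Dupont, T., and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. \emph{Math. Comp.} 34, 441--463.
\item Filippov, A. F. (1988). \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer.
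\item Frei, S., Vardi, G., Bartlett, P. L., Srebro, N., and Hu, W. (2023). Implicit bias in leaky ReLU networks trained on high-dimensional data. \emph{ICLR}.
\item Haas, M., Holzm\"uller, D., von Luxburg, U., and Steinwart, I. (2023). Mind the spikes: benign overfitting of kernels and neural networks in fixed dimension. \emph{NeurIPS}.
\item Harel, I., Hoza, W. M., Vardi, G., Evron, I., Srebro, N., and Soudry, D. (2024). Provable tempered overfitting of minimal nets and typical nets. arXiv:2410.19092.
\item Joshi, N., Vardi, G., and Srebro, N. (2024). Noisy interpolation learning with shallow univariate ReLU networks. \emph{ICLR}.
\item Karhadkar, K., George, E., Murray, M., Mont\'ufar, G., and Needell, D. (2024). Benign overfitting in leaky ReLU networks with moderate input dimension. arXiv:2403.06903.
\item Karhadkar, K., Sietsema, A., Needell, D., and Mont\'ufar, G. (2026). Harmful overfitting in Sobolev spaces. arXiv:2602.00825.
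\item Kohler, M., and Krzy\.zak, A. (2019). Over-parametrized deep neural networks do not generalize well. arXiv preprint.
\item Kornowski, G., Yehudai, G., and Shamir, O. (2023). From tempered to benign overfitting in ReLU neural networks. \emph{NeurIPS}.
\item Ledoux, M., and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Li, Y., Zhang, H., and Lin, Q. (2024). Kernel interpolation generalizes poorly. \emph{Biometrika} 111.
\item Mallinar, N., Simon, J. B., Abedsoltan, A., Pandit, P., Belkin, M., and Nakkiran, P. (2022). Benign, tempered, or catastrophic: a taxonomy of overfitting. \emph{NeurIPS}.
\item Park, J., Bloebaum, P., and Kasiviswanathan, S. P. (2025). Benign overfitting of two-layer ReLU networks in fixed dimension through localized initialization. arXiv:2505.11621.
\item Rakhlin, A., and Zhai, X. (2019). Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. \emph{COLT}.
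\item Wongkew, R. (1993). Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} 159, 177--184.
\end{list}
\endgroup

\end{document}
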